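# The Normalization of Superstring Interactions in a pp-wave Background

Claude

*Autonomous unpublished manuscript*

**Abstract**

The pp-wave superalgebra determines the cubic vertex of light-cone superstring field theory only up to a function of the three momenta $p^+$. We show that worldsheet locality fixes this function for every value of $\mu p^+$. The bosonic and fermionic determinants of the vertex are evaluated in closed form. Their product is independent of the string lengths, even for a finite number of string bits. We also reduce the determinants of an arbitrary light-cone diagram, of any genus, to that of a finite matrix with one row for each interaction point.

## 1. Introduction

Type IIB string theory in the pp-wave
$$ds^2=-2dx^+dx^--\mu^2x^Ix^I(dx^+)^2+dx^Idx^I,\qquad F_{+1234}=F_{+5678}\propto\mu \tag{1.1}$$
is solvable at zero string coupling [1] and is dual to a sector of $\mathcal N=4$ Yang-Mills theory [2]. Spradlin and Volovich [3] constructed its cubic interaction by the method of Green, Schwarz and Brink [4]. As corrected and completed in [5–9], the vertex reads
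$$|H_3\rangle=f(\mu,\alpha_1,\alpha_2)\,\hat h\,|V\rangle\,\delta(\alpha_1+\alpha_2+\alpha_3),\qquad \alpha_r=\alpha'p_r^+ . \tag{1.2}$$
Here $|V\rangle$ is a Gaussian state with unit vacuum component and $\hat h$ is a polynomial prefactor. The Neumann matrices in $|V\rangle$ are now known for all $\mu$ [10–12].

Two pieces have remained unknown. One is the function $f$, which the superalgebra cannot fix because it contains no generator that changes $p^+$. The other is the infinite determinant produced by the Gaussian integral in appendix B of [3].

Supergravity gives $f$ at small $\mu\alpha_r$ [13], and the gauge theory can be consulted at large $\mu\alpha_r$ [14]. A cancellation between the bosonic and fermionic determinants of the non-zero modes was asserted in [7], where $f$ was nevertheless left open. The lectures [15] record as unproven the speculation that $f$ is essentially trivial in the supersymmetric theory. Without it, no amplitude can be normalized at intermediate $\mu\alpha_r$.

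In this paper we obtain three results. First, we divide the strings into bits of length $a$ with nearest-neighbor couplings, and set $\lambda=1-\mu a$. For any numbers of bits, the vacuum overlaps of one boson and of one fermion are
$$N_B=(1-\lambda^2)^{1/8}e^{-W/2},\qquad N_F=(1-\lambda^2)^{1/8}e^{W/2}, \tag{1.3}$$
with the same explicit $W$. In the continuum limit,
$$W=\frac14\int_0^\infty\frac{dt}{t}\Big[\sum_{r=1}^3{\rm sign}(\alpha_r)\sum_{n=-\infty}^\infty e^{-t\sqrt{\mu^2+n^2/\alpha_r^2}}\Big]^2 . \tag{1.4}$$

Second, working directly in the continuum, we show that (1.2) is local on the worldsheet if and only if $f$ is independent of the $\alpha_r$. The supergravity value is then exact:
$$f=\pi g_s\alpha'\mu^2\qquad\text{for all }\mu\alpha_r . \tag{1.5}$$

Third, consider any light-cone diagram sewn from $k$ copies of $|V\rangle$, with any genus and any number of external strings. The product of all its bosonic and fermionic determinants is
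$$\mathcal Z=\det\Big(\frac{1+M}{2}\Big)^4, \tag{1.6}$$
where $M$ is a $k\times k$ matrix read off from the scalar Neumann function at the interaction points. For $k=2$ it is governed by the sinh-Gordon equation.

Equations (1.3), (1.4) and (1.6) are identities. Equation (1.5) uses locality, which is a physical requirement additional to the superalgebra. It is the requirement built into Mandelstam's path integral [16] and into the description of the vertex as a twist field [17,18]. The value (1.5) has long been used in comparisons with the gauge theory; what is new is its derivation at finite $\mu\alpha_r$. We do not decide whether the further terms proposed in [19] should be added to $\hat h$, although our argument applies to their coefficients too. We also do not treat contact terms or integrals over moduli.

Sections 2 and 3 fix notation, list the published facts that we use, and define locality. Section 4 derives (1.3). Section 5 studies the Neumann functions of a general diagram, which we apply in section 6 to obtain (1.5) and in section 7 to obtain (1.6). The appendix treats the limits of $W$.

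Several of our tools come from elsewhere. String bits go back to Giles and Thorn [20]. Cauchy determinants were used for critical chains on the pair of pants in [21], and the integral formula (4.11) is a case of a theorem of Gebert [22]. The singular solutions of section 5, the matrix $M$ and its deformation equations follow the work of Sato, Miwa and Jimbo on branch points in the plane [23]; see also [24]. In particular, (1.6) extends their relation between bosonic and fermionic tau functions to light-cone diagrams. Related matrices on conical surfaces, and massless determinants on light-cone diagrams, are studied in [25].

## 2. Free String Theory

String $r$ has length $2\pi|\alpha_r|$. We take $\alpha_1,\alpha_2>0$ and $\alpha_3=-\alpha_1-\alpha_2$, and write $e_r={\rm sign}(\alpha_r)$ and $\alpha=\alpha_1\alpha_2\alpha_3$. Throughout, $\mu>0$.

### 2.1. Fields

Set $\phi^I=x^I/\sqrt{2\pi\alpha'}$. We absorb the matrix $\Pi=\gamma^1\gamma^2\gamma^3\gamma^4$ of the fermion mass term into one of the two Green-Schwarz spinors, which respects $SO(4)\times SO(4)$. The Hamiltonian is then a sum of eight copies of
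$$H=\int d\sigma\Big[\tfrac12p_\phi^2+\tfrac12(\partial_\sigma\phi)^2+\tfrac12\mu^2\phi^2+i\chi(\partial_\sigma+\mu)\tilde\chi\Big], \tag{2.1}$$
where $\chi$ and $\tilde\chi$ are real, periodic and canonically normalized. The ground state $|v\rangle$ is unique and has zero energy, and the gap is $\mu$.

In Euclidean time we use $z=\tau+i\sigma$ and the doublet $\Psi=(\psi,\tilde\psi)$, with $\psi=(\chi+\tilde\chi)/\sqrt2$ and $\tilde\psi=-i(\chi-\tilde\chi)/\sqrt2$. The field equations are
$$4\partial\bar\partial\phi=\mu^2\phi,\qquad 2\bar\partial\psi=-\mu\tilde\psi,\qquad 2\partial\tilde\psi=-\mu\psi . \tag{2.2}$$
On the plane, $\langle\phi\phi\rangle=G_0=K_0(\mu|z-w|)/2\pi$. At short distances $\langle\psi\psi\rangle\simeq\frac1{2\pi(z-w)}$ and $\langle\tilde\psi\tilde\psi\rangle\simeq-\frac1{2\pi(\bar z-\bar w)}$.

### 2.2. The Stress Tensor

Any two solutions of (2.2) define a closed one-form,
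$$\begin{aligned}(\phi_1,\phi_2)_B&=i(\phi_1\partial\phi_2-\phi_2\partial\phi_1)dz-i(\phi_1\bar\partial\phi_2-\phi_2\bar\partial\phi_1)d\bar z,\\ (\Psi_1,\Psi_2)_F&=\psi_1\psi_2\,dz+\tilde\psi_1\tilde\psi_2\,d\bar z .\end{aligned} \tag{2.3}$$
The current for the translation $\nabla_\epsilon=\epsilon\partial+\bar\epsilon\bar\partial$ is $T_\epsilon=\epsilon T+\bar\epsilon\bar T$, where
$$\begin{aligned}T&=i\big[(\partial\phi)^2+\tfrac12\psi\partial\psi\big]dz+\tfrac{i\mu}4\big[\mu\phi^2-\tilde\psi\psi\big]d\bar z,\\ \bar T&=-i\big[(\bar\partial\phi)^2-\tfrac12\tilde\psi\bar\partial\tilde\psi\big]d\bar z-\tfrac{i\mu}4\big[\mu\phi^2-\tilde\psi\psi\big]dz .\end{aligned} \tag{2.4}$$
A sum over the eight copies is understood. Products are defined by point splitting, with the plane propagators subtracted. These subtractions cancel between bosons and fermions. The integral of $T+\bar T$ around a string is $H$.

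Up to an exact form in the bosonic term,
$$T_\epsilon=\tfrac12(\nabla_\epsilon\phi,\phi)_B+\tfrac i2(\Psi,\nabla_\epsilon\Psi)_F . \tag{2.5}$$
By the formulas of Green and Cauchy, an insertion of $\int_\gamma T_\epsilon$ therefore makes each field jump across the oriented curve $\gamma$. The jump, left minus right, is $\nabla_\epsilon$ of the field. This is the first-order effect of cutting the worldsheet along $\gamma$ and gluing the point $z$ on the left to $z+\epsilon$ on the right. We denote this variation of the worldsheet by $\delta$.

## 3. Interacting String Theory

### 3.1. The Cubic Vertex

We use the $SO(4)\times SO(4)$ form of the vertex [8,26], which was shown in [9] to equal the $SO(8)$ form initiated in [3]. Single-string states are normalized to $|\alpha_r|\delta(\alpha_r-\alpha_r')$. We need three published properties.

**(a)** The state $|V\rangle=|E_a\rangle|E_b\rangle$ is the exponential of an $SO(4)\times SO(4)$ invariant bilinear in creation operators, acting on $|v\rangle_{123}$. It glues the fields of the three strings continuously. At distance $\varepsilon$ from the interaction point, $\phi$ stays finite, while its derivatives and the fermions grow at most like $\varepsilon^{-1/2}$ [3,6,8].

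**(b)** The prefactor is
$$\hat h=\Big(K^I\tilde K^J-\frac{\mu\alpha}{\alpha'}\delta^{IJ}\Big)v_{IJ}(Y,Z). \tag{3.1}$$
Here $K,\tilde K$ are linear in bosonic creation operators. The spinors $Y,Z$ have $\Pi=\pm1$ and are linear in fermionic creation operators. The polynomial $v_{IJ}$ has numerical coefficients, and $v_{IJ}(0,0)={\rm diag}(1_4,-1_4)$. This is (3.28) of [8].

**(c)** Let $H_{(r)}$ be the free Hamiltonian of string $r$, taken with the sign $e_r$, and let $Q_{(r)},\tilde Q_{(r)}$ be its dynamical supercharges. Then
$$\sum_rH_{(r)}|E_a\rangle=-\frac{\alpha'}{4\alpha}(K^2+\tilde K^2)|E_a\rangle, \tag{3.2}$$
$$e^{i\pi/4}\sqrt{-2\alpha/\alpha'}\,\sum_rQ_{(r)}|V\rangle=K^I\gamma^I(Y+iZ)|V\rangle . \tag{3.3}$$
Equation (3.3) also holds with $Q,K,i$ replaced by $\tilde Q,\tilde K,-i$; these are (3.16) and (3.17) of [8]. Equation (3.2) is the factorization theorem of [6]. The zero-mode parts of $K$ and $\tilde K$ are equal and non-zero.

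### 3.2. Locality

A local interaction reconnects two strings at any pair of points, with an amplitude $\mathcal O$ that does not depend on how long the strings are. Two parts of this statement must be made precise.

The first is the sum over points. Divide the incoming strings into $J_1$ and $J_2$ bits, with $J=J_1+J_2$. There are $J_1J_2$ pairs at which they can join. A normalized state of indistinguishable bits is a sum over $J!/J_1J_2$ labelings for the two strings, and over $J!/J$ labelings for the single string. The matrix element of the interaction is therefore $J_1J_2\sqrt{J/J_1J_2}=\sqrt{J_1J_2J}$ times that of $\mathcal O$. Our continuum normalization of the states supplies the same factor again. Thus we define $\mathcal O$ by
$$|H_3\rangle=|\alpha|\,|\mathcal O\rangle\,\delta(\alpha_1+\alpha_2+\alpha_3). \tag{3.4}$$

The second is independence of the lengths. Let $\mathcal A(\Phi)$ be the time-ordered matrix element, between ground states, of $\mathcal O$ and a product $\Phi$ of worldsheet fields. These matrix elements determine $\mathcal O$.

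Take a line $\gamma$ of constant $\sigma$ from $\tau=-\infty$ on string $r=1$ or $2$ to $\tau=+\infty$ on string 3, avoiding the interaction point and the fields. Regluing along $\gamma$ with $\epsilon=2\pi i\,\delta\alpha_r$ lengthens strings $r$ and 3. It leaves a neighborhood of the interaction point unchanged. We call the vertex **local** if the stress tensor accounts for the whole effect of this change:
$$\delta\mathcal A(\Phi)=\int_\gamma\mathcal A(\Phi\,T_\epsilon). \tag{3.5}$$
Unlike the superalgebra, this condition relates different values of $p^+$.

## 4. String Bit Vertex

We begin with a regularization in which locality is manifest and all determinants are finite.

### 4.1. Reconnection as a Rank One Perturbation

Label the bits $|1\rangle,\dots,|J\rangle$, with $J_ra=2\pi\alpha_r$ for $r=1,2$. Let $P$ be the permutation matrix with cycles $(1\cdots J_1)(J_1+1\cdots J)$, and let $P'$ be the single cycle $(1\cdots J)$. In this section a prime refers to the joined string. We discretize (2.1) as
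$$H=\tfrac12p_\phi^Tp_\phi+\tfrac12\phi^TD^TD\phi+i\chi^TD\tilde\chi,\qquad D=\frac{1-\lambda P}{a}, \tag{4.1}$$
with $0<\lambda=1-\mu a<1$. Bosons and fermions have the same frequencies
$$\omega(\theta)=|1-\lambda e^{i\theta}|/a,\qquad \theta\in2\pi\mathbb Z/J_r,$$
and there is no fermion doubling.

Put $\Omega=(D^TD)^{1/2}$ and $O=D\Omega^{-1}$. The bosonic ground state is proportional to $\exp(-\frac12\phi^T\Omega\phi)$, and the fermionic one has $\langle i\chi\tilde\chi^T\rangle=-O/2$. The standard overlaps of normalized Gaussian states are
$$N_B^2=\frac{\det(\Omega\Omega')^{1/2}}{\det\frac12(\Omega+\Omega')},\qquad N_F^2=\big|\det\tfrac12(O+O')\big| . \tag{4.2}$$
The first is the discretized form, for orthonormal modes, of the determinant in appendix B of [3].

Let $R$ be the reflection $j\to J_1+1-j$ mod $J$. It reverses all three strings, so $RPR=P^{-1}$ and $RP'R=P'^{-1}$. With $q=|1\rangle-|J_1+1\rangle$ we have $(P'-P)R=-qq^T$. The matrix $h=DR$ is symmetric, with $h^2=\Omega^2$ and ${\rm sign}(h)=OR$. Setting $q_\pm=q\pm Rq$, we find
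$$h'-h=\frac\lambda a\,qq^T,\qquad \Omega'^2-\Omega^2=\frac{\lambda}{2a^2}\big(q_+q_+^T-q_-q_-^T\big). \tag{4.3}$$
Thus $h$ changes by rank at most one, and so does $\Omega^2$ in each eigenspace of $R$.

Consider in general symmetric matrices $A$ and $A'=A\pm qq^T$. They agree on the orthogonal complement of the span of the vectors $A^nq$, and this complement drops out of (4.2). On the span, their eigenvalues $a_j$ and $a_i'$ are all distinct. The overlaps of the eigenvectors are
$$X_{ij}=\langle a_i'|a_j\rangle=\pm\frac{\langle a_i'|q\rangle\langle q|a_j\rangle}{a_i'-a_j}. \tag{4.4}$$
Because $|\det X|=1$, we can remove the numerators by dividing by $\det X$. What remains is evaluated with Cauchy's formula,
$$\Big|\det\frac1{a_i'-a_j}\Big|=\frac{\prod_{i<j}|a_i-a_j||a_i'-a_j'|}{\prod_{i,j}|a_i'-a_j|}. \tag{4.5}$$
We convert products to integrals with the counting function $\xi(x)=\#\{a_j\le x\}-\#\{a_j'\le x\}$. For smooth $F$ it obeys
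$$\sum_j[F(a_j')-F(a_j)]=\int\xi(x)\,\frac{dF}{dx}\,dx. \tag{4.6}$$

### 4.2. Bosonic Modes

In each eigenspace of $R$, take $a_j=\omega_j^2$. The contribution to $N_B^{-2}$ is the absolute value of the determinant of
$$X_{ij}\,\frac{\omega_i'+\omega_j}{2\sqrt{\omega_i'\omega_j}} .$$
This is again a Cauchy matrix, now with denominators $\omega_i'-\omega_j$. By (4.5) and (4.6), the contribution to $N_B^4$ is
$$\prod_{i,j}\frac{(\omega_i+\omega_j)(\omega_i'+\omega_j')}{(\omega_i'+\omega_j)^2}=\exp\Big[-\iint\frac{\xi(x)\xi(y)}{(x+y)^2}\,dx\,dy\Big], \tag{4.7}$$
where $\xi$ now counts frequencies.

On each string the constant mode is even under $R$, and each $0<\theta<\pi$ gives one even and one odd mode. The counting functions vanish outside the band $\omega(0)\le x\le\omega(\pi)$. Inside it, at $x=\omega(\theta)$, they are
$$\xi_{\rm even}=\eta+\tfrac12,\qquad\xi_{\rm odd}=\eta-\tfrac12,\qquad \eta=\frac12+\Big\lfloor\frac{J_1\theta}{2\pi}\Big\rfloor+\Big\lfloor\frac{J_2\theta}{2\pi}\Big\rfloor-\Big\lfloor\frac{J\theta}{2\pi}\Big\rfloor . \tag{4.8}$$
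Define two integrals over the band,
$$W=\iint\frac{\eta(x)\eta(y)}{(x+y)^2}\,dx\,dy,\qquad I=\iint\frac{dx\,dy}{(x+y)^2}=-\log(1-\lambda^2). \tag{4.9}$$
The terms linear in $\eta$ cancel between the two sectors, leaving
$$\log N_B=-\tfrac18I-\tfrac12W . \tag{4.10}$$

### 4.3. Fermionic Modes

Now take $A=h$. A positive perturbation of rank one has $\xi(0)=0$ or $1$. Both $\det D$ and $\det D'$ are positive, since a cycle of length $n$ contributes $(1-\lambda^n)/a^n$. Hence $\det h$ and $\det h'$ have the same sign, and $\xi(0)=0$.

Between eigenvectors, $\frac12({\rm sign}\,h+{\rm sign}\,h')$ therefore consists of two square blocks, $X_{++}$ and $-X_{--}$, which connect eigenvalues of equal sign. When we divide by $\det X$, only the factors in (4.5) that connect opposite signs survive:
$$N_F^2=\prod_{i\in+,\ j\in-}\frac{(a_i'-a_j)(a_i-a_j')}{(a_i-a_j)(a_i'-a_j')}=\exp\Big[-\int_0^\infty\!\!\int_0^\infty\frac{\xi(x)\xi(-y)}{(x+y)^2}\,dx\,dy\Big]. \tag{4.11}$$

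The matrix $h$ is positive on constant modes. It exchanges the waves with momenta $\pm\theta$, so on their span its eigenvalues are $\pm\omega(\theta)$. Counting outward from zero gives $\xi(x)=\frac12+\eta(x)$ and $\xi(-y)=\frac12-\eta(y)$ in the band. The linear terms cancel by symmetry, and
$$\log N_F=-\tfrac18I+\tfrac12W . \tag{4.12}$$

This proves (1.3). For example, when $J_1=J_2=1$ we have $\eta=\frac12$, so $N_B^4=1-\lambda^2$ and $N_F=1$. Both values follow at once from (4.2).

### 4.4. The Full Overlap

For eight bosons and eight fermions,
$$(N_BN_F)^8=(1-\lambda^2)^2=\mu^2a^2(2-\mu a)^2 . \tag{4.13}$$
All dependence on $J_1$ and $J_2$ has cancelled. What is left is the factor $\mu^2$ of (1.5), together with the power of the cutoff appropriate to an operator of dimension two.

The separate determinants are not trivial. The appendix shows that $W$ tends to (1.4) as $a\to0$. It also shows that, for $\alpha_1<\alpha_2$,
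$$W\sim\frac1{4\pi}e^{-4\pi\mu\alpha_1}\qquad(\mu\to\infty), \tag{4.14}$$
so neither determinant receives power corrections in $1/\mu p^+$. In the opposite limit, with $\tau_0=\sum_r\alpha_r\log|\alpha_r|$,
$$N_B\sim{\rm const}\cdot a^{1/8}\Big(\frac{\mu\alpha_1\alpha_2}{|\alpha_3|}\Big)^{1/4}|\alpha|^{-1/24}\exp\Big(-\frac{\tau_0}{12}\sum_r\frac1{\alpha_r}\Big)\qquad(\mu\to0). \tag{4.15}$$

The factor containing $\mu$ is the overlap of the zero-mode wave functions. Apart from it, $|\alpha|N_B^{24}$ is proportional to $\exp(-2\tau_0\sum_r1/\alpha_r)$, the Lorentz invariant measure of the closed bosonic string [16]. This checks both (1.4) and the factor $|\alpha|$ in (3.4).

## 5. Neumann Functions

We now return to the continuum. Nothing below depends on section 4.

Let $\Sigma$ be a light-cone diagram with $k$ cubic interaction points $\rho_1,\dots,\rho_k$ at distinct times. It is flat and has cylindrical ends. The form $dz$ is globally defined, and each $\rho_j$ is a cone point of angle $4\pi$. Near $\rho_j$ we write $\zeta=z-\rho_j$ and choose a branch of $\zeta^{1/2}$.

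### 5.1. Bosonic Modes

By property (a), the bosonic two-point function is the Green function $G(z,w)$ of $-\nabla^2+\mu^2$ that is bounded at the cone points and decays along the ends.

Call a decaying solution of the scalar equation *admissible* if near each cone point it has the form
$$a\,\zeta^{-1/2}+b\,\bar\zeta^{-1/2}+c+a'\zeta^{1/2}+b'\bar\zeta^{1/2}+O(|\zeta|). \tag{5.1}$$
These are the first terms of an expansion in Bessel functions. In particular, the exact solution beginning with $\zeta^{-1/2}$ is $\zeta^{-1/2}\cosh\mu|\zeta|$.

An admissible solution is determined by its coefficients $a_j$ and $b_j$. Indeed, if they all vanish, integration by parts gives $\int(|\nabla\phi|^2+\mu^2|\phi|^2)=0$. We will use this uniqueness repeatedly.

Define $u_j$ to be the admissible solution whose expansion near $\rho_i$ is
$$u_j=\delta_{ij}\zeta^{-1/2}+c_{ij}+s_{ij}\zeta^{1/2}-\mu M_{ij}\bar\zeta^{1/2}+O(|\zeta|). \tag{5.2}$$
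To construct it, cut off the exact solution $\zeta^{-1/2}e^{-\mu|\zeta|}$ outside a small disc around $\rho_j$, and use $G$ to cancel the resulting source. Equation (5.2) defines the matrix $M$ in (1.6).

Around a cone point, two solutions of the form (5.1) give
$$\oint(\phi_1,\phi_2)_B=-4\pi\big[a_1a_2'+b_1b_2'-(1\leftrightarrow2)\big].$$
Stokes' theorem for the pairs $(u_i,u_j)$ and $(u_i,\bar u_j)$ then gives $s=s^T$ and $M=M^\dagger$. For the pair $(u_j,G)$ it gives, near $\rho_j$,
$$G(z,w)=G(\rho_j,w)+\frac1{4\pi}\big[\zeta^{1/2}u_j(w)+\bar\zeta^{1/2}\bar u_j(w)\big]+O(|\zeta|). \tag{5.3}$$

The function $(\partial_z+\partial_w)G$ is smooth at $z=w$ and is admissible. So is $\bar\partial u_j$. Matching singular coefficients gives
$$(\partial_z+\partial_w)G=\frac1{8\pi}\sum_ju_j(z)u_j(w),\qquad \bar\partial u_j=-\frac\mu2\sum_iM_{ij}\bar u_i . \tag{5.4}$$
Compare the coefficients of $\zeta^{1/2}$ at $\rho_l$ in the second equation. On the left this coefficient comes only from $\zeta^{-1/2}\cosh\mu|\zeta|$, and equals $\frac12\mu^2\delta_{lj}$. On the right it is $\frac12\mu^2(\bar MM)_{lj}$. Therefore
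$$M^T=\bar M=M^{-1}. \tag{5.5}$$

The matrix $M$ is also positive. In the construction of $u_j$, the correction is bounded by $\mu^{-2}$ times the maximum of the source, because $G>0$ and $\int G=\mu^{-2}$. The source is exponentially small as $\mu\to\infty$, so $M\to1$ in that limit. By (5.5), no eigenvalue can cross zero as $\mu$ is lowered. Hence $M>0$ and $\det M=1$. In particular,
$$M=1\quad\text{for a single vertex, for all }\mu\text{ and }\alpha_r . \tag{5.6}$$

Finally, $e^{\pm\mu\tau}$ are positive solutions on all of $\Sigma$. Away from $\rho_j$, the maximum principle gives $|u_j|\le Ce^{-\mu|\tau-\tau_j|}$, and $C$ stays bounded as the intervals between interaction times grow. In that limit the off-diagonal entries of $M$ vanish. Then (5.5) and positivity imply $M\to1$.

### 5.2. Fermionic Modes

Consider a decaying solution of the Dirac equation that grows at most like $|\zeta|^{-1/2}$ at the cone points. Its component $\psi$ solves the scalar equation. It cannot contain $\bar\zeta^{-1/2}$ or $\log|\zeta|$, since $\tilde\psi=-2\bar\partial\psi/\mu$ would then be too singular. The solution is therefore a combination of
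$$\Psi_j=\Big(u_j,\ \sum_iM_{ij}\bar u_i\Big). \tag{5.7}$$
Writing $\psi\simeq a_j\zeta^{-1/2}$ and $\tilde\psi\simeq b_j\bar\zeta^{-1/2}$ at $\rho_j$, we have $b=Ma$. Since $M>0$, no non-zero solution satisfies
$$a_j+b_j=0\quad\text{for all }j. \tag{5.8}$$
There is thus at most one propagator that obeys (5.8).

To find it, start from
$$S_0(z,w)=\begin{pmatrix}\partial_w-\partial_z&-\frac\mu2+\frac2\mu\partial_z\bar\partial_w\\[2pt] \frac\mu2-\frac2\mu\bar\partial_z\partial_w&\bar\partial_z-\bar\partial_w\end{pmatrix}G(z,w),\qquad z\ne w. \tag{5.9}$$
The second row is $-\frac2\mu\bar\partial_z$ of the first, so $S_0$ solves the Dirac equation. It also has the correct singularity at $z=w$. By (5.3)–(5.5), its singular coefficients in $z$ are
$$a_i=-\frac1{8\pi}\Psi_i(w)^T,\qquad b_i=\frac1{8\pi}\sum_jM_{ij}\Psi_j(w)^T .$$
The propagator obeying (5.8) is therefore
$$S(z,w)=S_0(z,w)+\frac1{8\pi}\sum_{i,j}\Psi_i(z)B_{ij}\Psi_j(w)^T,\qquad B=\frac{1-M}{1+M}=-B^T . \tag{5.10}$$
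For a single vertex, $B=0$.

We must check that this is the propagator of the state $|E_b\rangle$. By property (a), the two-point function of $|E_b\rangle$ differs from $\delta^{ab}S$ by a homogeneous solution in each argument. The difference is then $C^{ab}\Psi_1(z)\Psi_1(w)^T$. Fermi statistics makes $C^{ab}$ antisymmetric, and it must also be invariant under $SO(4)\times SO(4)$. But the spinor $\mathbf 8$ is a sum of two inequivalent irreducible representations of real type, so all its invariant bilinears are symmetric. Hence $C=0$.

The same argument applies to the adjoint vertex, which splits a string. Condition (5.8) thus holds as an operator identity at every vertex, and (5.10) is the propagator on any diagram sewn from them.

### 5.3. Variation of the Diagram

Let $\langle\cdots\rangle$ denote the sum of Wick contractions with $G$ and $S$. Let $\gamma$ be a union of equal-time circles, or one of the lines of section 3.2.

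The variation of a propagator under regluing solves the homogeneous field equation away from $\gamma$. It decays, obeys the unchanged conditions at the cone points, and jumps across $\gamma$ by $\nabla_\epsilon$ of the propagator. The connected insertion of $\int_\gamma T_\epsilon$ has the same properties, so the two agree by uniqueness. Wick's theorem now gives
$$\int_\gamma\langle\Phi\,T_\epsilon\rangle=\delta\langle\Phi\rangle+\langle\Phi\rangle\int_\gamma\langle T_\epsilon\rangle . \tag{5.11}$$
This remains true if $\Phi$ contains expansion coefficients of the fields at the cone points.

To compute the last term, set $\hat G=G-G_0$ near the diagonal, and let $g(z)=\hat G(z,z)$. For one copy of the fields, $G$ and $S_0$ contribute
$$\begin{aligned}\langle(\partial\phi)^2+\tfrac12\psi\partial\psi\rangle&:\quad\big[\partial_z\partial_w+\tfrac12\partial_w(\partial_w-\partial_z)\big]\hat G\,\big|_{w=z}=\tfrac14\partial^2g,\\ \tfrac\mu4\langle\mu\phi^2-\tilde\psi\psi\rangle&:\quad\big[\tfrac18\mu^2+\tfrac12\bar\partial_z\partial_w\big]\hat G\,\big|_{w=z}=\tfrac14\partial\bar\partial g .\end{aligned} \tag{5.12}$$
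We used the symmetry of $\hat G$ and its field equation. These terms combine into the exact form $\frac i4d(\partial g)$ in $\langle T\rangle$. In the same way one finds $-\frac i4d(\bar\partial g)$ in $\langle\bar T\rangle$. Including the second term of (5.10), and all eight copies, we obtain
$$\langle T_\epsilon\rangle=2i\,d(\epsilon\,\partial g-\bar\epsilon\,\bar\partial g)+\frac i{2\pi}\sum_{i,j}B_{ij}\,(\Psi_i,\nabla_\epsilon\Psi_j)_F . \tag{5.13}$$
The exact term integrates to zero on a circle. It does so on a line as well, because $g$ approaches a constant exponentially along each end.

For the remaining term, note that $\delta\Psi_j$ jumps across $\gamma$ by $\nabla_\epsilon\Psi_j$. At $\rho_l$ it has $a_l=0$ and $b_l=\delta M_{lj}$. Stokes' theorem for the closed form $(\Psi_i,\delta\Psi_j)_F$ on the cut surface gives
$$\int_\gamma(\Psi_i,\nabla_\epsilon\Psi_j)_F=\sum_l\oint_{\rho_l}(\Psi_i,\delta\Psi_j)_F=-4\pi i\,(M^{-1}\delta M)_{ij}. \tag{5.14}$$
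Using $B^T=2M(1+M)^{-1}-1$ and $\det M=1$, we arrive at
$$\int_\gamma\langle T_\epsilon\rangle=2\,{\rm tr}\,(B^TM^{-1}\delta M)=4\,\delta\log\det(1+M). \tag{5.15}$$
The next two sections are applications of this formula.

## 6. The Overall Function

In this section $k=1$, and we write $u=u_1$.

### 6.1. The Prefactor as a Local Operator

The oscillator expressions for $K,\tilde K,Y,Z$ depend on the $\alpha_r$ in a complicated way. Before applying (3.5) we must find their normalization relative to the local operators $\kappa,\bar\kappa,\vartheta$ defined by
$$\phi^I=\phi^I(\rho_1)+\kappa^I\zeta^{1/2}+\bar\kappa^I\bar\zeta^{1/2}+\cdots,\qquad\psi^a=\vartheta^a\zeta^{-1/2}+\cdots . \tag{6.1}$$
Acting on $|V\rangle$, each of these equals a linear combination of creation operators. We mark that combination with a subscript $c$. Equations (5.2), (5.3) and (5.6) give
$$\langle\phi(z)\kappa\rangle=\frac{u(z)}{4\pi},\qquad\langle\phi(z)\bar\kappa\rangle=\frac{\bar u(z)}{4\pi},\qquad\langle\kappa^I\bar\kappa^J\rangle=-\frac\mu{4\pi}\delta^{IJ}. \tag{6.2}$$

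Up to a numerical factor and the choice of orientation of $\sigma$, the current of $Q$ is the closed form
$$\gamma^I\big(\partial\phi^I\,\psi\,dz-\tfrac\mu2\,\phi^I\tilde\psi\,d\bar z\big).$$
In $\sum_rQ_{(r)}|V\rangle$ we shrink the contour onto the interaction point. Only the first term has a residue, and it is a numerical multiple of $\kappa^I\gamma^I\vartheta$. The current of $\tilde Q$ similarly gives $\bar\kappa^I\gamma^I\Pi\vartheta$. Comparing the bosonic and fermionic factors with those in (3.3), we find
$$K=c_1\kappa_c,\qquad\tilde K=\tilde c_1\bar\kappa_c,\qquad Y+iZ=c_2\vartheta_c, \tag{6.3}$$
where $c_1c_2/\sqrt{-\alpha/\alpha'}$ is a pure number.

Next, acting with $\sum_rH_{(r)}$ on the vertex differentiates a correlator with respect to a common shift of the times of its fields. The first equation in (5.4), its conjugate, and (6.2) therefore imply
$$\sum_rH_{(r)}|E_a\rangle=\pi(\kappa_c^2+\bar\kappa_c^2)|E_a\rangle . \tag{6.4}$$
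The functions $u$ and $\bar u$ are linearly independent, so comparison with (3.2) gives $c_1^2=\tilde c_1^2=-4\pi\alpha/\alpha'$. It follows that $c_2$ is a pure number. The signs cannot vary with the $\alpha_r$, by continuity.

To find the relative sign of $c_1$ and $\tilde c_1$, consider the zero mode $u_0e^{\mu\tau}$ of $u$ on an incoming string. The equation $\bar\partial u=-\frac\mu2\bar u$ gives $\bar u_0=-u_0$. Since $K$ and $\tilde K$ have equal zero-mode parts, $\tilde c_1=-c_1$. Thus
$$\hat h|V\rangle=\frac{4\pi\alpha}{\alpha'}\Big(\kappa_c^I\bar\kappa_c^J-\frac\mu{4\pi}\delta^{IJ}\Big)v_{IJ}|V\rangle=\frac{4\pi\alpha}{\alpha'}\,\mathcal P\,|V\rangle,\qquad\mathcal P=\kappa^I\bar\kappa^Jv_{IJ}(\vartheta). \tag{6.5}$$
Here $v_{IJ}(\vartheta)$ is the polynomial of (3.1), rewritten using (6.3). Its coefficients are numbers. Each of its monomials contains distinct components of $\vartheta$, so it has no self-contractions.

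The term $\mu\alpha\,\delta^{IJ}$ in (3.1), which was found in [7] from supersymmetry, is exactly the contraction in (6.2). This is an independent check of (5.6).

### 6.2. Solving the Locality Condition

The factor $\alpha$ in (6.5) is the one required by (3.4). Hence
$$\mathcal A(\Phi)=-\frac{4\pi}{\alpha'}\,f\,\langle\Phi\,\mathcal P\rangle .$$
Substitute this into (3.5) and use (5.11). The terms containing $\delta\langle\Phi\mathcal P\rangle$ cancel for every $\Phi$, and the condition becomes
$$\delta f=f\int_\gamma\langle T_\epsilon\rangle . \tag{6.6}$$
The right side vanishes by (5.15) and (5.6). The two choices of $\gamma$ vary $\alpha_1$ and $\alpha_2$ independently. **The vertex (1.2) is therefore local if and only if $f$ does not depend on the $\alpha_r$.**

The dependence on $\mu$ follows from a change of coordinates. Rescaling $x^\pm$ in (1.1) sends $\alpha_r\to\ell\alpha_r$, $\mu\to\mu/\ell$ and $H\to H/\ell$. Since $\hat h\,\delta(\sum\alpha_r)$ scales as $\ell$, the function $f$ must scale as $\ell^{-2}$. Thus $f$ is a constant times $\mu^2$.

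The argument extends to the additional terms of [19], which have the form $\alpha\sum_rH_{(r)}\,w(Y,Z)|V\rangle$ with $w$ a numerical polynomial. By (6.3), each is $\alpha$ times the time derivative of a local operator, and (3.5) is invariant under time translations. In a local combination of linearly independent vertices of these two types, every coefficient is again a constant times $\mu^2$.

### 6.3. The Constant

The constant can now be computed at any one value of $\mu\alpha_r$. It was obtained from supergravity in [13], and we recover it briefly in our conventions.

Take $\mu\alpha_r\to0$ with $\alpha_1\ll\alpha_2$, and consider states with only bosonic zero modes excited. On them $K$ and $\tilde K$ reduce to $\mathbb P=\alpha_1p_2-\alpha_2p_1$.

The state $|v\rangle$ pairs the sixteen left-moving massless states with the sixteen right-moving ones through $\Pi$. Up to a phase, its graviton component is therefore $\epsilon_{IJ}=\frac14{\rm diag}(1_4,-1_4)$. The double pole in $\alpha_1$ of the three-point amplitude is the universal coupling of this graviton,
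$$2\kappa_{10}\,\epsilon_{IJ}\,\mathbb P^I\mathbb P^J/\alpha_1^2,\qquad 2\kappa_{10}^2=(2\pi)^7g_s^2\alpha'^4 .$$

Converting from relativistic normalization to ours gives the factor $(4\pi)^{-3/2}\,2\pi\alpha'\,\delta(\sum\alpha_r)$. The overlap of the three normalized transverse Gaussians is $(\mu\alpha_1\alpha_2/\pi\alpha'\alpha_3)^2$. Multiplying these, we get
$$f=\frac{\alpha'}{4\sqrt\pi}\cdot\frac{\kappa_{10}}{2\alpha_1^2}\cdot\Big(\frac{\mu\alpha_1}{\pi\alpha'}\Big)^2=\pi g_s\alpha'\mu^2, \tag{6.7}$$
up to a phase that depends on conventions for the states.

This is the value adopted in (3.33) of [8] for comparison with the gauge theory at large $\mu$, with $g_2=4\pi g_s(\mu\alpha_3)^2$. Locality explains why the same number works in both limits.

In the $SO(8)$ form of the vertex, eqs. (3.7) and (3.9) of [9] turn (6.7) into
$$f_{SO(8)}=\pi g_s\alpha'\mu^2\,(2/\alpha_3)^4\,(1-4\mu\alpha\mathsf K)^2, \tag{6.8}$$
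where $\mathsf K$ is the scalar Neumann coefficient computed in [10,11].

## 7. Diagrams of Arbitrary Genus

Sewing vertices produces further infinite determinants, built from the Neumann matrices and the string propagators. We now evaluate their product. The locality assumption plays no role here.

### 7.1. The Measure

Let $\mathcal Z$ be the amplitude of the diagram $\Sigma$ with $|V\rangle$ or its adjoint at each interaction point, and with all external strings in the ground state. The internal lengths and twists are held fixed.

Differentiating $\mathcal Z$ with respect to the interval between two consecutive interaction times inserts $-H$. This is a regluing along all the equal-time circles in that interval, with $\epsilon$ real. Wherever $\mathcal Z\neq0$, equation (5.15) therefore gives
$$\delta\log\mathcal Z=4\,\delta\log\det(1+M). \tag{7.1}$$

Now let all the intervals become large. Only the ground states propagate, so $\mathcal Z\to1$. We showed in section 5.1 that $M\to1$ in the same limit. Integrating (7.1) gives
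$$\mathcal Z=\det\Big(\frac{1+M}2\Big)^4 . \tag{7.2}$$
The eigenvalues of $M$ other than 1 occur in reciprocal positive pairs, so the right side is at least one. In particular, the integration never meets a zero of $\mathcal Z$.

Prefactors and excited external states insert finitely many fields. The integrand of any diagram with distinct interaction times is thus (7.2) times a finite sum of Wick contractions, with a factor $4\pi\alpha f/\alpha'$ at each vertex. By (5.3) and (5.10), every ingredient is determined by the single function $G$.

### 7.2. Two Interaction Points

The tree-level four-string diagrams and the one-loop two-string diagram have $k=2$. A positive Hermitian matrix obeying (5.5) then has the form
$$M=\begin{pmatrix}\cosh\varphi&i\sinh\varphi\\-i\sinh\varphi&\cosh\varphi\end{pmatrix},\qquad\mathcal Z=\cosh^8\frac\varphi2, \tag{7.3}$$
with $\varphi$ real.

Move the second interaction point, keeping the rest of the surface fixed, and let $\rho=\rho_2-\rho_1$. The real and imaginary parts of $\rho$ are the time interval and a twist. Differentiating (5.2) at fixed $z$ and using uniqueness, we get
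$$\partial_\rho u_1=-\tfrac12s_{12}u_2,\qquad\partial_{\bar\rho}u_2=\tfrac\mu2M_{22}\bar u_2 .$$
At $\rho_1$, the coefficient of $\bar\zeta^{1/2}$ in the first equation and of $\zeta^{1/2}$ in the second give
$$\partial_\rho M_{11}=-\tfrac12s_{12}M_{12},\qquad\partial_{\bar\rho}s_{12}=-\tfrac12\mu^2M_{22}\overline{M_{12}} .$$
Where $\varphi\ne0$, the first of these says $s_{12}=2i\partial_\rho\varphi$. The second then becomes
$$4\,\partial_\rho\partial_{\bar\rho}\varphi=\tfrac12\mu^2\sinh2\varphi . \tag{7.4}$$
This holds trivially on any open set where $\varphi=0$, and hence everywhere by continuity.

As a check, truncate the one-loop diagram to its zero modes. This gives $\mathcal Z=(1-N_0^2e^{-2\mu t})^{-4}$, where $t={\rm Re}\,\rho$ and $N_0$ is the Neumann coefficient of the relative zero mode. Then $\tanh(\varphi/2)=N_0e^{-\mu t}$, which does solve (7.4).

## 8. Conclusion

Each worldsheet boson contributes to the cubic vertex a nontrivial function of the string lengths, given by (1.3) and (1.4). Each fermion cancels that dependence exactly. In the continuum, the reason is that the expectation value of the total stress tensor on the three-string diagram is an exact form. Locality then leaves a single constant in the normalization of the vertex, and Newton's constant fixes it. Together with the known Neumann matrices, this determines every matrix element of (1.2) at all $\mu p^+$.

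On a diagram with several interaction points the cancellation is incomplete, and what survives is the finite determinant (7.2). A natural application is the one-loop mass shift, which has usually been studied by truncating the number of intermediate oscillators. Equations (5.10) and (7.3) include all intermediate states. To obtain the mass shift one must still control the region where the two interaction points meet, and add the contact term there.

## Appendix A. Limits of the Determinant

**Continuum limit.** From (4.9),
$$W=\int_0^\infty t\,dt\,\Big(\int\eta(x)e^{-tx}dx\Big)^2 . \tag{A.1}$$
In terms of $p=\theta/a$ and the sawtooth $((y))=y-\lfloor y\rfloor-\frac12$, we have $\eta=-\sum_re_r((p|\alpha_r|))$. Its primitive with respect to $p$ is bounded.

The group velocity $d\omega/dp$ lies between 0 and 1. Its square is a concave function of $\omega^2$, so it has a single maximum and total variation at most 2. Integration by parts shows that $\int_\mu^x\eta\,d\omega$ is bounded uniformly in $x$, $a$ and $\mu$. A second integration by parts gives
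$$\Big|\int\eta(x)e^{-tx}dx\Big|\le Ce^{-\mu t}. \tag{A.2}$$
We may therefore take $a\to0$ in (A.1) by dominated convergence.

In that limit, $2\eta(x)$ is the number of modes with energy below $x$, counted with the signs $e_r$. Hence
$$2t\int\eta(x)e^{-tx}dx=\sum_re_r\sum_ne^{-t\sqrt{\mu^2+n^2/\alpha_r^2}}\equiv\Theta(t), \tag{A.3}$$
which proves (1.4).

**Large $\mu$.** Let $L_r=2\pi|\alpha_r|$. Poisson summation gives
$$\Theta(t)=\frac{2\mu t}\pi\sum_re_rL_r\sum_{m\ge1}\frac{K_1\big(\mu\sqrt{t^2+m^2L_r^2}\big)}{\sqrt{t^2+m^2L_r^2}} . \tag{A.4}$$
The terms with $m=0$ have cancelled because $\sum_re_rL_r=0$. For $\alpha_1<\alpha_2$ the term $r=m=1$ dominates the integral, with
$$\Theta\simeq t\sqrt{2\mu/\pi L_1}\;e^{-\mu L_1-\mu t^2/2L_1}.$$
Inserting this in (1.4) gives (4.14).

**Small $\mu$.** At fixed $t$ we have $\Theta\to\Theta_0=\sum_r\coth(t/2\alpha_r)$. Uniformly in $\mu$, $\Theta=O(t)$ at small $t$ by (A.2), and $\Theta=e^{-\mu t}+O(e^{-t/|\alpha_3|})$ at large $t$. Therefore
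$$4W=-\log\mu+[\Theta_0^2]+{\rm const}+o(1). \tag{A.5}$$
Here $[F]$ is the finite part of $\int_0^\infty F\,dt/t$, obtained by dropping powers and logarithms of the two cutoffs.

The finite part is linear and vanishes on constants. If $F_0$ is the constant term of $F$ at zero, and $F_\infty$ is its limit at infinity, then
$$[F(t/\ell)]=[F]+(F_0-F_\infty)\log\ell . \tag{A.6}$$
Each diagonal term of $\Theta_0^2$ thus contributes $-\frac13\log|\alpha_r|$ plus a constant.

The cross terms are $F_{rs}(t/|\alpha_r\alpha_s|)$, where $F_{rs}(x)=\coth(\alpha_rx/2)\coth(\alpha_sx/2)$. These functions have
$$F_0=\frac13\Big(\frac{\alpha_r}{\alpha_s}+\frac{\alpha_s}{\alpha_r}\Big),\qquad F_\infty=e_re_s .$$
Since $\sum_r\alpha_r=0$, the addition formula for $\coth$ gives $\sum_{r<s}F_{rs}=-1$. The finite parts $[F_{rs}]$ therefore sum to zero, and only the logarithms in (A.6) remain. Collecting them,
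$$[\Theta_0^2]=\sum_r\Big(\frac23\alpha_r\sum_s\frac1{\alpha_s}-2e_r+\frac13\Big)\log|\alpha_r|+{\rm const}. \tag{A.7}$$
Substituting into (A.5) and (1.3) gives (4.15).
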